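\documentclass{amsart}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\mon}[1]{\langle #1\rangle}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Multiplicative identities for the Rogers--Ramanujan functions]{On Ramanujan's forty identities: the complete list of multiplicative relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many of Ramanujan's forty identities say that a bilinear combination $U(r,s)$ of the Rogers--Ramanujan functions, or a quotient of two such combinations, is an eta-quotient. We find all identities of this kind, with no restriction on the number of factors or on their arguments. They are freely generated, under multiplication and $q\mapsto q^k$, by forty-seven explicit identities. Ramanujan knew nineteen of them, twenty-one appear to be new, and the last one has $rs=3534$. We deduce a corresponding classification for theta series of binary quadratic forms.
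\end{abstract}
\maketitle

\section{Introduction}

Let $q=e^{2\pi i\tau}$ with $\tau$ in the upper half-plane $\HH$. The Rogers--Ramanujan functions have the product expansions
\[
G(q)=\prod_{n\ge0}\frac1{(1-q^{5n+1})(1-q^{5n+4})},\qquad
H(q)=\prod_{n\ge0}\frac1{(1-q^{5n+2})(1-q^{5n+3})}.
\]
We write $\eta_k=q^{k/24}\prod_{n\ge1}(1-q^{kn})$. An \emph{eta-quotient} is a finite product of integer powers of the $\eta_k$.

Ramanujan described the formula $H(q)G(q^{11})-q^2G(q)H(q^{11})=1$ as ``the simplest of a large class'', and he left a list of forty identities for $G$ and $H$. The proofs are due to Rogers \cite{rogers}, Watson \cite{watson}, Bressoud \cite{db}, Biagioli \cite{tony} and Yesilyurt \cite{yes}; see \cite{memoir} for a full account. More identities were found by Robins \cite{robins}, by Berndt and Yesilyurt \cite{hb}, by Koike (see \cite{bs}), and by Berkovich and Yesilyurt \cite{by}, who connected them with Hecke operators and binary quadratic forms. Frye and Garvan \cite{fg} searched by computer for identities of ten prescribed shapes, and Cao \cite{cao} treated twenty-two of the forty by a single method. These works find and prove identities. Our concern is to decide which identities exist.

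Call a pair $(r,s)$ of coprime positive integers \emph{admissible} if $rs>1$ and $r\equiv\pm s\pmod5$. Its \emph{level} is $N=rs$, and the congruence is equivalent to $N\equiv\pm1\pmod 5$. The central object in Ramanujan's list is
\[
U(r,s,q)=\begin{cases}
G(q^r)G(q^s)+q^{(s+r)/5}H(q^r)H(q^s)&\text{if } r\equiv-s\pmod5,\\
H(q^r)G(q^s)-q^{(s-r)/5}G(q^r)H(q^s)&\text{if } r\equiv s\pmod5.
\end{cases}
\]
Let $u(r,s)$ be $q^{-(r+s)/60}U(r,s,q)$ in the first case and $q^{(11r-s)/60}U(r,s,q)$ in the second, so that $u(s,r)=\pm u(r,s)$. Let $u_k(r,s)$ be the same function with $\tau$ replaced by $k\tau$.

\begin{theorem}\label{list}
The following forty-seven identities hold. Twelve have one factor:
\begin{equation}\label{L1}
\begin{gathered}
u(1,4)=\frac{\eta_2^4}{\eta_1^2\eta_4^2},\quad u(1,9)=\frac{\eta_3^2}{\eta_1\eta_9},\quad u(1,11)=1,\quad u(1,16)=\frac{\eta_4^2}{\eta_2\eta_8},\\
u(1,6)=\frac1{u(2,3)}=\frac{\eta_1\eta_6}{\eta_2\eta_3},\qquad
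u(2,7)=\frac1{u(1,14)}=\frac{\eta_1\eta_{14}}{\eta_2\eta_7},\\
u(3,8)=\frac1{u(1,24)}=\frac{\eta_1\eta_4\eta_6\eta_{24}}{\eta_2\eta_3\eta_8\eta_{12}},\\
u(1,36)=\frac{\eta_4\eta_6^2\eta_9}{\eta_2\eta_3\eta_{12}\eta_{18}},\qquad
u(4,9)=\frac{\eta_1\eta_6^2\eta_{36}}{\eta_2\eta_3\eta_{12}\eta_{18}}.
\end{gathered}
\end{equation}
Thirteen have two factors:
\begin{equation}\label{L2}
\begin{gathered}
\frac{u(1,21)}{u(3,7)}=\frac{u(1,26)}{u(2,13)}=1,\quad
\frac{u(1,34)}{u(2,17)}=\frac{\eta_2\eta_{17}}{\eta_1\eta_{34}},\quad
\frac{u(1,39)}{u(3,13)}=\frac{\eta_3\eta_{13}}{\eta_1\eta_{39}},\\
\frac{u(1,54)}{u(2,27)}=\frac{\eta_2\eta_3\eta_{18}\eta_{27}}{\eta_1\eta_6\eta_9\eta_{54}},\qquad
\frac{u(1,56)}{u(7,8)}=\frac{\eta_4\eta_{14}}{\eta_2\eta_{28}},\\
\frac{u(1,66)}{u(2,33)}=\frac{\eta_6\eta_{11}}{\eta_3\eta_{22}},\qquad
\frac{u(3,22)}{u(6,11)}=\frac{\eta_2\eta_{33}}{\eta_1\eta_{66}},\\
\frac{u(1,84)}{u(3,28)}=\frac{u(4,21)}{u(7,12)}=\frac{\eta_2\eta_3\eta_7\eta_{12}\eta_{28}\eta_{42}}{\eta_1\eta_4\eta_6\eta_{14}\eta_{21}\eta_{84}},\quad
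\frac{u(1,96)}{u(3,32)}=\frac{\eta_4\eta_6\eta_{16}\eta_{24}}{\eta_2\eta_8\eta_{12}\eta_{48}},\\
\frac{u(1,126)}{u(2,63)}=\frac{\eta_6\eta_9\eta_{14}\eta_{21}}{\eta_3\eta_7\eta_{18}\eta_{42}},\qquad
\frac{u(7,18)}{u(9,14)}=\frac{\eta_2\eta_3\eta_{42}\eta_{63}}{\eta_1\eta_6\eta_{21}\eta_{126}}.
\end{gathered}
\end{equation}
Three have three factors:
\begin{equation}\label{L3}
\frac{u(1,76)u(4,19)}{u_2(1,19)}=\frac{u(3,28)u(4,21)}{u_2(1,21)}=\frac{u(1,104)u(8,13)}{u_2(1,26)}=1.
\end{equation}
Twelve have four factors:
\begin{equation}\label{L4}
\begin{gathered}
\frac{u(1,114)u(6,19)}{u(2,57)u(3,38)}=\frac{\eta_2\eta_3\eta_{38}\eta_{57}}{\eta_1\eta_6\eta_{19}\eta_{114}},\quad
\frac{u(1,154)u(11,14)}{u(2,77)u(7,22)}=\frac{\eta_2\eta_7\eta_{22}\eta_{77}}{\eta_1\eta_{11}\eta_{14}\eta_{154}},\\
\frac{u(1,204)u(12,17)}{u(3,68)u(4,51)}=\frac{u(1,231)u(11,21)}{u(3,77)u(7,33)}=\frac{u(1,246)u(6,41)}{u(2,123)u(3,82)}=1,\\
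\frac{u(1,264)u(11,24)}{u(3,88)u(8,33)}=\frac{\eta_2\eta_3\eta_8\eta_{12}\eta_{22}\eta_{33}\eta_{88}\eta_{132}}{\eta_1\eta_4\eta_6\eta_{11}\eta_{24}\eta_{44}\eta_{66}\eta_{264}},\\
\frac{u(1,286)u(11,26)}{u(2,143)u(13,22)}=\frac{u(1,374)u(17,22)}{u(2,187)u(11,34)}=1,\\
\frac{u(1,406)u(14,29)}{u(2,203)u(7,58)}=\frac{u(1,414)u(18,23)}{u(2,207)u(9,46)}=1,\\
\frac{u(1,546)u(6,91)}{u(2,273)u(3,182)}=\frac{\eta_{14}\eta_{21}\eta_{26}\eta_{39}}{\eta_7\eta_{13}\eta_{42}\eta_{78}},\quad
\frac{u(7,78)u(13,42)}{u(14,39)u(21,26)}=\frac{\eta_2\eta_3\eta_{182}\eta_{273}}{\eta_1\eta_6\eta_{91}\eta_{546}}.
\end{gathered}
\end{equation}
Four have six factors:
\begin{equation}\label{L6}
\begin{gathered}
\frac{u(1,276)u(4,69)u_2(3,23)}{u(3,92)u(12,23)u_2(1,69)}=
\frac{u(1,816)u(16,51)u_2(3,68)}{u(3,272)u(17,48)u_2(1,204)}=1,\\
\frac{u(1,924)u(28,33)u_2(3,77)}{u(3,308)u(11,84)u_2(1,231)}=
\frac{u(4,231)u(7,132)u_2(3,77)}{u(12,77)u(21,44)u_2(1,231)}=1.
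\end{gathered}
\end{equation}
Three have eight factors:
\begin{equation}\label{L8}
\begin{gathered}
\frac{u(1,1806)u(6,301)u(14,129)u(21,86)}{u(2,903)u(3,602)u(7,258)u(42,43)}=1,\\
\frac{u(1,2886)u(6,481)u(26,111)u(39,74)}{u(2,1443)u(3,962)u(13,222)u(37,78)}=1,\\
\frac{u(1,3534)u(6,589)u(38,93)u(57,62)}{u(2,1767)u(3,1178)u(19,186)u(31,114)}=1.
\end{gathered}
\end{equation}
\end{theorem}

The level of an identity is the largest level occurring in it. The identities \eqref{L1}, and the seven of levels $21$, $26$, $34$, $39$, $54$ and $66$, are Ramanujan's \cite{memoir}. We claim no novelty for the other identities of level at most $104$; see \cite{hb,by,robins}. We have not found the twenty-one identities of higher level in the literature. Our main result is that there are no others.

\begin{theorem}\label{main}
Let $F=\prod u_k(r,s)^{m_k(r,s)}$ be a finite product with integer exponents, taken over $k\ge1$ and admissible pairs with $r<s$. The following are equivalent.
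\begin{enumerate}
\item[(a)] $F$ is an eta-quotient.
\item[(b)] $F$ has no zero or pole in $\HH$.
\item[(c)] As a formal product of the symbols $u_k(r,s)$, $F$ is a product of integer powers of the forty-seven expressions on the left of \eqref{L1}--\eqref{L8}, with $\tau$ replaced by positive integer multiples of $\tau$.
\end{enumerate}
The representation in \textup{(c)} is unique.
\end{theorem}

In view of (b), nothing is gained by allowing generalized eta-quotients, or any other zero-free products, on the right side. Both theorems rest on a description of the zeros of $u(r,s)$. Put
\[
T(N)=\{t\in\Z: 0<t<2\sqrt N,\ t^2\equiv4N\ (\mathrm{mod}\ 25)\},\qquad D=D(N,t)=\frac{t^2-4N}{25}.
\]

\begin{theorem}\label{zeros}
Let $(r,s)$ be admissible of level $N$. For $t\in T(N)$ let $Z(r,s,t)$ be the formal sum of the points $(B+\sqrt D)/(2NC)$, where $B$ runs over the integers with
\begin{equation}\label{B}
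5B\equiv-t\pmod{2r},\qquad 5B\equiv t\pmod{2s},
\end{equation}
and $C$ runs over the positive divisors of the integer $A=(B^2-D)/(4N)$. The divisor of $u(r,s)$ on $\HH$ is
$\sum_{t\in T(N)}\bigl(Z(r,s,t)+Z(s,r,t)\bigr)$.
\end{theorem}

The $Z(r,s,t)$ are Heegner divisors in the sense of \cite{gkz}. Theorem \ref{zeros} is an instance of the classical computation of fixed points of modular correspondences, which underlies the class number relations of Kronecker and Gierster \cite{gierster}. Zeros at quadratic points have been used to prove multiplicative independence by Fowler \cite{fowler} and, for the differences $j(\gamma\tau)-j(\tau)$, by Aslanyan, Eterovi\'c and Fowler \cite{aef}. In our problem, zeros coming from different levels do sometimes cancel, and the work lies in finding out exactly when. We isolate the highest level one prime at a time, in a way suggested by the theory of newforms \cite{al}.

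Section \ref{prelim} contains the facts about modular functions that we need. Theorems \ref{zeros} and \ref{list} are proved in Section \ref{div}, and Theorem \ref{main} in Section \ref{compl}. Section \ref{appl} gives applications to quotients and to binary quadratic forms, and the last section says what remains open.

\section{Definitions and Preliminary Results}\label{prelim}

Put $g=q^{-1/60}G(q)$, $h=q^{11/60}H(q)$, $V=(g,h)^T$ and $R=h/g$. We use three classical facts \cite{duke}, \cite[Ch.~II, \S3]{zagier}.
\begin{itemize}
\item We have $V(\gamma\tau)=\rho(\gamma)V(\tau)$ for a representation $\rho$ of $SL_2(\Z)$ with finite image.
\item The function $R$ induces an injective holomorphic map $\Gamma(5)\backslash\HH\to\mathbb C^*$. Since $\Gamma(5)$ acts freely, $R'$ has no zero.
\item The function $1/R-1-R=\eta(\tau/5)/\eta(5\tau)$ is invariant under the matrices in $SL_2(\Z)$ that are diagonal modulo $5$.
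\end{itemize}
The last two imply that $R(\gamma\tau)=-1/R(\tau)$ for $\gamma\equiv\pm\mat2003\pmod5$.

For positive rationals $x,y$ with $x/y\equiv\pm1\pmod5$, let
\[
\Gamma(x,y)=\left\{\mat abcd\in SL_2(\Z): b\equiv c\equiv0,\ ax/y\equiv d\ (\mathrm{mod}\ 5)\right\}.
\]
This is a coset of $\pm\Gamma(5)$. If $\kappa\in\Gamma(x,y)$, then up to a nonzero constant factor
\begin{equation}\label{det}
\det\bigl(V(\kappa\tau_1),V(\tau_2)\bigr)=\begin{cases}
g(\tau_1)g(\tau_2)+h(\tau_1)h(\tau_2)&\text{if }x/y\equiv-1,\\
h(\tau_1)g(\tau_2)-g(\tau_1)h(\tau_2)&\text{if }x/y\equiv1.\end{cases}
\end{equation}
For $(x,y)=(r,s)$ and $(\tau_1,\tau_2)=(r\tau,s\tau)$ the right side is $u(r,s)$.

Let $\nu(x,y)$ be $-(x+y)/60$ in the first case and $(11\min(x,y)-\max(x,y))/60$ in the second. Write $m^{(c)}=\gcd(m,c)^2/m$. Orders at a cusp $\gamma\infty$ are measured in powers of $q$ after applying $\gamma$. Thus $\eta_m$ has order $m^{(c)}/24$ at a cusp with denominator $c$.

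\begin{lemma}\label{cusp}
If $rs$ is not a square, then $u_k(r,s)$ has order $\nu\bigl((kr)^{(c)},(ks)^{(c)}\bigr)$ at every cusp with denominator $c$.
\end{lemma}
\begin{proof}
Let $\gamma\in SL_2(\Z)$ have lower left entry $c$. For $m\ge1$ write $\mat m001\gamma=\gamma_m\beta_m$, where $\gamma_m\in SL_2(\Z)$ and $\beta_m$ is upper triangular with diagonal entries $\gcd(m,c)$ and $m/\gcd(m,c)$. Then $\beta_m\tau-m^{(c)}\tau$ is a real constant. If $5\nmid m$ we may take $\beta_m$ diagonal modulo $5$.

Let $\kappa\in\Gamma(r,s)$. Modulo $5$, $\kappa\mat r001$ is a scalar multiple of $\mat s001$, so $\kappa'=\gamma_s^{-1}\kappa\gamma_r$ is a scalar multiple of $\beta_s\beta_r^{-1}$. Hence $\kappa'\in\Gamma(r^{(c)},s^{(c)})$. The value of $u(r,s)$ at $\gamma\tau$ is a nonzero constant times $\det(V(\kappa'\beta_r\tau),V(\beta_s\tau))$. Since $rs$ is not a square, $r^{(c)}\ne s^{(c)}$, and \eqref{det} gives the case $k=1$. The general case follows from $k\,\gamma\tau=\gamma_k\beta_k\tau$, because $\gamma_k$ has lower left entry $c/\gcd(k,c)$.
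\end{proof}

Given $L$ and a prime $p\mid L$, let $w_p$ be the involution of the divisors $\delta$ of $L$ that replaces $v_p(\delta)$ by $v_p(L)-v_p(\delta)$. It acts on the symbols $u_k(r,s)$ with $krs\mid L$ through the unordered pair $\{kr,ks\}$.

\begin{lemma}\label{eta}
Let $F$ be as in Theorem \ref{main}, with $krs\mid L$ and $rs$ a nonsquare for each factor. If $F$ has no zero or pole in $\HH$, then $F=\prod_{\delta\mid L}\eta_\delta^{e_\delta}$ with $e_\delta\in\Z$. If a product $w$ of the $w_p$ takes the formal product $F$ to $F^{\pm1}$, then $e_{w\delta}=\pm e_\delta$.
\end{lemma}
\begin{proof}
By Lemma \ref{cusp} the order of $F$ at a cusp depends only on $\gcd(c,L)$. The matrix $(\gcd(\delta,c)^2)_{\delta,c\mid L}$ is invertible, by Smith's determinant formula. So there are unique $e_\delta\in\Q$ for which $\prod\eta_\delta^{e_\delta}$ has the same orders as $F$ at all cusps. A power of the quotient is a modular form of integer weight with no zeros or poles, cusps included. It is constant by the valence formula. Since $F$ is a power of $q$ times a series in $1+q\Z[[q]]$, it equals $\prod\eta_\delta^{e_\delta}$ and the $e_\delta$ are integers.

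The last assertion follows from the uniqueness of the $e_\delta$, since $(w_p\delta)^{(w_pc)}=p^{v_p(L)-2v_p(c)}\delta^{(c)}$ and $\nu$ is symmetric and homogeneous.
\end{proof}

\section{Zeros and Identities}\label{div}

\subsection*{Proof of Theorem \ref{zeros}}
By \eqref{det}, $\tau$ is a zero if and only if $s\tau=\gamma(r\tau)$ for some $\gamma=\mat abcd\in\Gamma(r,s)$. This $\gamma$ is unique up to sign. We have $c\ne0$ because $r\ne s$, and we take $c>0$. The zero is simple, since the derivative of $R(s\tau)-R(\gamma(r\tau))$ there is $R'(s\tau)\bigl(s-r(cr\tau+d)^{-2}\bigr)\ne0$.

The equation for $\tau$ is $cN\tau^2-(ar-ds)\tau-b=0$. Put $t=ar+ds$, $B=(ar-ds)/5$ and $C=c/5$. The discriminant is $t^2-4N$, so $|t|\in T(N)$ and $\tau=(B+\sqrt D)/(2NC)$. Also \eqref{B} holds, and $A=-bc/25$ is a multiple of $C$.

Conversely, let $|t|\in T(N)$ and let $B$ satisfy \eqref{B}. The integers $a=(t+5B)/(2r)$ and $d=(t-5B)/(2s)$ satisfy $1-ad=25A$, so $A$ is a positive integer, as $5\nmid 4N$. Each positive divisor $C$ of $A$ gives a matrix in $\Gamma(r,s)$ with $c=5C$ and $b=-5A/C$. Finally, changing the sign of $t$ in \eqref{B} amounts to interchanging $r$ and $s$.\qed

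\subsection*{Factoring the divisors}
Fix a fundamental discriminant $\Delta<0$. Put $\omega=(\Delta+\sqrt\Delta)/2$ and $P(x)=(x+\omega)(x+\bar\omega)\in\Z[x]$. Each point of $\HH\cap\Q(\sqrt\Delta)$ is uniquely $(x+\omega)/y$ with $x,y\in\Q$ and $y>0$. Take an indeterminate $z_p$ for each prime and put $\mon y=\prod_pz_p^{v_p(y)}$. We record the part of a divisor $Z$ lying in $\Q(\sqrt\Delta)$ by the function
\[
\widehat Z(x)=\sum_y\bigl(\text{multiplicity of }(x+\omega)/y\text{ in }Z\bigr)\mon y,\qquad x\in\Q.
\]
Pulling $Z$ back by $\tau\mapsto k\tau$ multiplies $\widehat Z$ by $\mon k$.

For a ball $J=x_0+p^e\Z_p$ in $\Q_p$, write $P(x_0+p^eX)=p^{\mu}P_J(X)$ with $P_J\in\Z_p[X]$ primitive. Then $P_J$ has leading coefficient $p^{n(J)}$ and discriminant $p^{2c(J)}\Delta$, where
\[
n(J)=2e-\mu,\qquad c(J)=e-\mu.
\]
These numbers do not depend on $x_0$. For $x\in\Q$ put
\[
\phi_J(x)=\begin{cases}1+z_p+\dots+z_p^{v_p(P(x))-\mu}&\text{if }x\in J,\\0&\text{otherwise.}\end{cases}
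\]
The reflected ball $\bar J=\{-\Delta-x:x\in J\}$ has the same $e$ and $\mu$. It is equal to $J$ or disjoint from $J$.

Now let $t\in T(N)$ with $D=f^2\Delta$, $f\ge1$. The point $(B+\sqrt D)/(2NC)$ has $x=(B/f-\Delta)/2$ and $y=NC/f$, and $A=f^2P(x)/N$. As $B$ runs over the solutions of \eqref{B}, $x$ runs over a coset of $(N/f)\Z$. Let $J_p=J_p(r,s,t)$ be the closure of this coset in $\Q_p$. We have
\[
P(x+NX/f)=(N/f^2)(NX^2+BX+A).
\]
The last factor is primitive: a prime dividing $N$ and $5B=ar-ds$ divides $ad=1-25A$. Hence
\begin{equation}\label{factor}
n(J_p)=v_p(N),\qquad c(J_p)=v_p(f),\qquad \widehat Z(r,s,t)(x)=\mon{N/f}\prod_p\phi_{J_p}(x).
\end{equation}
If $p\nmid N$, then $J_p=f^{-1}\Z_p$. If $p\mid N$, then $P_{J_p}$ modulo $p$ has degree $1$ when $p\nmid t$, and is a nonzero constant when $p\mid t$.

To \emph{move $p$} in a pair $(r,s)$ is to transfer the full power of $p$ from one entry to the other. By \eqref{B}, this replaces $J_p$ by $\bar J_p$ and leaves the other balls unchanged. For $p\mid N$ we have $J_p=\bar J_p$ exactly when $p$ belongs to
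\[
S(N,t)=\{p\mid N: p^{v_p(N)}\text{ divides }t\}.
\]
A function of the admissible pairs of level $N$ is \emph{odd at $p$} if moving $p$ changes its sign. We call $Z(r,s,t)+Z(s,r,t)$ the \emph{$t$-part} of the divisor of $u(r,s)$.

\begin{lemma}\label{cancel}
Let $t\in T(N)$.
\begin{enumerate}
\item[(i)] If the exponents in a product of functions $u(r,s)$ of level $N$ are odd at some $p\in S(N,t)$, then the $t$-parts cancel.
\item[(ii)] Let $N=2^nrs$ with $r,s$ odd and coprime, $n\ge2$ and $v_2(t)=n-1$. Then the $t$-part for $u(2^nr,s)u(r,2^ns)$ equals the $t/2$-part for $u_2(r,2^{n-2}s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Moving a prime of $S(N,t)$ does not change $Z(r,s,t)$, which gives (i).

Whenever $4\mid N$ and $t$ is even, $t/2\in T(N/4)$, with the same $\Delta$ and with $f$ replaced by $f/2$. By \eqref{B} the balls at odd primes are unchanged. The ball $J=J_2$ is replaced by the ball $J^+\supset J$ of twice the radius, which has the same $\mu=v_2(N/f^2)$. If $v_2(t)=n-1$, then $J\ne\bar J$, while $J^+$ is its own reflection. So $J^+$ is the disjoint union of $J$ and $\bar J$, and $\phi_{J^+}=\phi_J+\phi_{\bar J}$. Now (ii) follows from \eqref{factor}.
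\end{proof}

\begin{table}[ht]
\caption{The sets $T(N)$, and sets $O(N)$ of primes at which the exponents of level $N$ in the identities of level $N$ are odd.}\label{tab}
\small
\begin{tabular}{r|l|l||r|l|l}
$N$&$T(N)$&$O(N)$&$N$&$T(N)$&$O(N)$\\\hline
21&3&3&231&7, 18&3, 7\\
26&2&2&246&3, 22, 28&2, 3\\
34&6&2&264&9, 16&2, 3\\
39&9&3&276&2, 23, 27&3, 23\\
54&4&2&286&12, 13&2, 13\\
56&7&7&374&11, 14, 36&2, 11\\
66&8&2&406&7, 18, 32&2, 7\\
76&2&--&414&9, 16, 34&2, 3\\
84&6&--&546&3, 22, 28&2, 3\\
96&3&3&816&8, 17, 33, 42&3, 17\\
104&4&--&924&11, 14, 36, 39&3, 11\\
114&9, 16&2, 3&1806&7, 18, 32, 43, 57, 68, 82&2, 3, 7, 43\\
126&2&2&2886&12, 13, 37, 38, 62, 63, 87, 88&2, 3, 13, 37\\
154&4, 21&2, 7&3534&6, 19, 31, 44, 56, 69, 81, 94, 106&2, 3, 19, 31\\
204&4, 21&2, 3&&&
\end{tabular}
\end{table}

\subsection*{Proof of Theorem \ref{list}}
The identities \eqref{L1} are proved in \cite{memoir}. Let $F$ be the left side of one of the others, of level $N$. We first show that $F$ has no zero or pole.

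In \eqref{L2}, \eqref{L4} and \eqref{L8} with $N\ne84$, Table \ref{tab} shows that $S(N,t)$ meets $O(N)$ for every $t\in T(N)$, so Lemma \ref{cancel}(i) applies. It also applies to the two quotients of level $84$, whose exponents are odd at $3\in S(84,6)$.

For \eqref{L3} use Lemma \ref{cancel}(ii), noting that $T(19)=\{1\}$ and that $u(3,28)$ has the same zeros as $u(1,84)$.

In \eqref{L6}, part (i) removes all the $t$-parts of level $N$ except those with $(N,t)=(276,2)$, $(816,8)$, $(924,14)$. With $p=3$ it also removes the parts belonging to $(204,21)$ and $(231,18)$, and we have $T(69)=\{1\}$. What is left cancels by part (ii). For $N=924$ one first moves the prime $7\in S(924,14)$ where necessary.

By Lemma \ref{eta} with $L=N$, we now have $F=\prod_{\delta\mid N}\eta_\delta^{e_\delta}$. The product of all the $w_p$ fixes $F$. In \eqref{L2}, \eqref{L4} and \eqref{L8}, each $w_p$ with $p\in O(N)$ inverts $F$, and in \eqref{L6} $w_3$ does so. The exponents on the stated right sides have the corresponding symmetries. Under these involutions every divisor of $N$ is equivalent to one that is at most $16$. It therefore suffices to compare the two sides, with the leading power of $q$ removed, through $q^{16}$ at most. This is a short calculation with the products for $G$ and $H$.

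For example, when $N=3534$ all divisors are equivalent to $1$. Here $U(1,3534,q)=1+q+\cdots$ and $U(57,62,q)=1-q+\cdots$, and the other six factors have no linear term. Hence $F=1$. The only case requiring $q^{16}$ is $N=816$, where the comparison reads
\[
H(q)(1-q^7)H(q^6)\equiv G(q^3)(1+q^{13})G(q^2)\pmod{q^{17}}.
\]
Both sides are congruent to $1/\bigl((1-q^2)(1-q^3)(1-q^8)(1-q^{12})^2(1-q^{13})\bigr)$.\qed

\section{Completeness}\label{compl}

Let $\Lambda=\Z[z_2,z_3,z_5,\dots]$, with fraction field $\mathbb F$. To a product $F$ as in Theorem \ref{main} we attach the family
\[
\lambda(r,s)=\lambda(s,r)=\sum_km_k(r,s)\mon k\in\Lambda.
\]
We call $\lambda$ a \emph{relation} if $F$ has no zero or pole. By Theorem \ref{zeros} and \eqref{factor}, this means that for every $\Delta$ and every $x\in\Q$,
\begin{equation}\label{rel}
\sum_{(r,s,t)}\lambda(r,s)\mon{rs/f}\prod_p\phi_{J_p(r,s,t)}(x)=0.
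\end{equation}
The sum is over ordered admissible pairs and over $t\in T(rs)$ with $D(rs,t)=f^2\Delta$ for some $f\ge1$. The relations form a $\Lambda$-module.

Let $\Sigma$ be a finite set of primes containing $2$ and all the primes dividing $rsf$ in the terms with $\lambda(r,s)\ne0$. Each $\phi_J$ is $p$-adically locally constant on $\Q$. Given rationals $x_p$ for $p\in\Sigma$, choose $x\in\Q$ close to $x_p$ at each $p\in\Sigma$ and integral at all other primes. The factors with $p\notin\Sigma$ are then nonzero and common to all terms. Therefore
\begin{equation}\label{sep}
\sum_{(r,s,t)}\lambda(r,s)\mon{rs/f}\prod_{p\in\Sigma}\phi_{J_p(r,s,t)}(x_p)=0
\end{equation}
holds with independent variables $x_p\in\Q$.

A \emph{test} is a finite $\mathbb F$-linear combination of evaluations at rational numbers. The next lemma provides the tests that we apply to \eqref{sep}.

\begin{lemma}\label{local}
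Let $p$ be odd, let $\mathcal J$ be a finite set of balls in $\Q_p$, and let $J$ be a ball with $n=n(J)$. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $n\le1$;
\item[(b)] $n\ge2$ and $P_J$ has degree $1$ modulo $p$;
\item[(c)] $n=2$, $c(J)=1$ and $p$ is inert in $\Q(\sqrt\Delta)$.
\end{enumerate}
Then there is a test $L_J$ with $L_J(\phi_J)=1$ that vanishes on $\phi_I$ for every $I\in\mathcal J\setminus\{J\}$ such that
\[
n(I)<n,\quad\text{or}\quad n(I)=n\text{ and }c(I)<c(J),\quad\text{or}\quad I=\bar J.
\]
\end{lemma}
\begin{proof}
The maximal proper subballs of a ball $I$, its \emph{children}, correspond to the residues $a$ of $X$ modulo $p$. We have
\[
P_I(a+pX)=P_I(a)+pP_I'(a)X+p^{n(I)+2}X^2,
\]
and the content of this polynomial divides $p^2$. So a child $I'$ has $n(I')\ge n(I)$. If $a$ is a simple root of $P_I$ modulo $p$, then $n(I')=n(I)+1$ and $P_{I'}$ has degree $1$ modulo $p$. If $a$ is not a root, call $I'$ \emph{plain}. Then $n(I')=n(I)+2$, $c(I')=c(I)+1$, and all children of $I'$ are plain. Since $p\ge3$, every ball has a plain child.

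(a) Every ball lies in some $p^{-j}\Z_p$ with $j\ge0$, and these balls have $n=0$. For $j\ge1$ all children of $p^{-j}\Z_p$ other than $p^{1-j}\Z_p$ are plain. If $p\mid\Delta$, the child of $\Z_p$ at the double root has $n=1$ and only plain children. Hence the balls with $n\le1$ are the $p^{-j}\Z_p$ and the children of $\Z_p$ that are not plain.

The functions $\phi_I$ of these balls are linearly independent. Indeed, in a nontrivial combination take a maximal ball with nonzero coefficient, and evaluate at a point of a plain child of that ball. Exactly one term is nonzero there. Linear independence gives the required test.

(b) By Hensel's lemma $P$ has a root $\xi\in J$. The discriminant of $P_J$ is a unit, so $p\nmid\Delta$, $c(J)=0$ and $J=\xi+p^n\Z_p$. For $j\ge0$ the ball $I_j=\xi+p^j\Z_p$ has $n(I_j)=\mu=j$ and $c(I_j)=0$. Choose a rational $y_j$ in a plain child of $I_j$, so that $v_p(P(y_j))=j$. Put
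\[
L_J(\phi)=\phi(y_n)-(1+z_p)\phi(y_{n-1})+z_p\phi(y_{n-2}).
\]
Then $L_J(\phi_J)=1$ and $L_J(\phi_{I_{n-1}})=0$. If $I\supset I_{n-2}$, then $\phi_I(y_j)$ has the form $\alpha+\beta z_p^j$ for $j\ge n-2$, so $L_J(\phi_I)=0$.

Any other ball $I$ containing one of the three points $y_j$ lies in a plain child of $I_j$. If $n(I)\le n$, then $I$ must itself be a plain child of $I_{n-2}$, with $n(I)=n$ and $c(I)=1$. Nothing is claimed about such a ball.

(c) Here all children of $\Z_p$ are plain. The balls with $n=2$ are the plain children of the $p^{-j}\Z_p$, and $c(J)=1$ forces $J$ to be a child of $\Z_p$. Choose rationals $y\in J$ and $y'\in\Z_p\setminus(J\cup\bar J)$, and put $L_J(\phi)=\phi(y)-\phi(y')$. Since $P$ takes unit values on $\Z_p$, this vanishes on $\phi_I$ for all $I\supset\Z_p$. Among the balls with $n(I)\le2$, the test is nonzero only for $J$ and for the child containing $y'$. That child has $n=2$ and $c=1$, and it is not $\bar J$.
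\end{proof}

Order the levels first by their odd parts and then by size. This is a well-ordering. The \emph{leading level} of a nonzero relation is the last level at which it does not vanish. If $N$ is the leading level, the levels in the relation with the same odd part are among $N,N/4,N/16,\dots$, because all levels are $\equiv\pm1\pmod5$.

\begin{lemma}\label{key}
Let $\lambda$ be a relation with leading level $N$, and let $t\in T(N)$ with $D(N,t)=f^2\Delta$. Assume the following.
\begin{enumerate}
\item[(1)] Either $t$ is odd or $4\nmid N$.
\item[(2)] If an odd prime $p$ satisfies $p^2\mid N$ and $p\mid t$, then $v_p(N)=2$, $v_p(f)=1$ and $p$ is inert in $\Q(\sqrt\Delta)$.
\item[(3)] There is no $(N',t')\ne(N,t)$, with $N'=N/4^i$, $i\ge0$ and $t'\in T(N')$, such that $D(N',t')/D(N,t)$ is the square of an integer.
\end{enumerate}
Then $S(N,t)$ is not empty. If $S(N,t)=\{p\}$, then $\lambda$ is odd at $p$ on level $N$. Moreover, \textup{(3)} holds whenever $t^2<3N$.
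\end{lemma}
\begin{proof}
Fix a pair $(r,s)$ of level $N$. By (2), Lemma \ref{local} applies to $J_p(r,s,t)$ for each odd $p\in\Sigma$, with $\mathcal J$ the set of $p$-adic balls occurring in \eqref{sep}. Apply these tests to the variables $x_p$ in \eqref{sep}.

Suppose that a term $(r',s',t')$ survives, and let $N'=r's'$ and $D(N',t')=f'^2\Delta$. By \eqref{factor}, $v_p(N')\ge v_p(N)$ for every odd $p$. As $N$ is leading, $N'=N/4^i$ with $i\ge0$. The tests then also give $v_p(f')\ge v_p(f)$ for every odd $p$.

Next we choose $x_2\in J_2(r,s,t)$. If $N$ is odd, take $x_2=1/f$. Since $J_2(r',s',t')=f'^{-1}\Z_2$, the surviving terms have $v_2(f')\ge v_2(f)$. If $N$ is even, take any $x_2$ in the ball. In this case $f$ is odd. For if $f$ were even, then $t$ would be even and $N=(t/2)^2-25(f/2)^2\Delta\not\equiv2\pmod4$, contrary to (1).

Thus $f\mid f'$, and (3) gives $(N',t')=(N,t)$. Each ball of a surviving term is now $J_p(r,s,t)$ or its reflection, and a reflection different from $J_p(r,s,t)$ contributes zero. So the surviving pairs are exactly those obtained from $(r,s)$ by moving primes of $S(N,t)$. They all occur with the same nonzero factor, so the values of $\lambda$ on them have sum zero. This holds for every $(r,s)$, and $\lambda$ does not vanish on level $N$. The two assertions about $S(N,t)$ follow.

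Finally, let $t^2<3N$ and $D(N',t')=j^2D(N,t)$. Then $4N'>j^2(4N-t^2)>j^2N$. This forces $j^2=1$ and $N'=N$, and hence $t'=t$.
\end{proof}

\begin{lemma}\label{sieve}
The leading level of a nonzero relation is one of
\begin{equation}\label{eight}
4,\ 6,\ 9,\ 11,\ 14,\ 16,\ 24,\ 36,
\end{equation}
or one of the levels in Table \ref{tab}, or one of $176$, $396$, $696$, $846$.
\end{lemma}
\begin{proof}
By Lemma \ref{key}, a leading level $N$ satisfies
\begin{equation}\label{gcd}
\gcd(t,N)>1\quad\text{for every }t\in T(N)\text{ with }t^2<3N.
\end{equation}
The solutions of $t^2\equiv4N\pmod{25}$ are $t\equiv\pm t_0$ with $1\le t_0\le12$. By inclusion and exclusion, the number of integers $t\equiv t_0\pmod{25}$ that are prime to $N$ and satisfy $|t|<\sqrt{3N}$ is at least
\[
\frac{2\sqrt{3N}}{25}\prod_{p\mid N}\Bigl(1-\frac1p\Bigr)-\prod_{p\mid N}2.
\]
The number $p^{1/4}(p-1)/(2p)$ exceeds $1$ for $p\ge23$. It is less than $1$ for $p=2,3,7,11,13,17,19$, and its product over these primes exceeds $0.062$. So the count is positive once $0.062N^{1/4}>25/(2\sqrt3)$. Hence \eqref{gcd} implies $N<2\cdot10^8$.

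The class $N\equiv19\pmod{25}$ is excluded by $t=1$. For each other class, the table below lists some prime powers $t\equiv\pm t_0\pmod{25}$. As soon as $3N>t^2$, the prime dividing $t$ must divide $N$. In each row the product of these primes exceeds $2\cdot10^8$. Going through the intervals between consecutive values of $t^2/3$ leaves only the values in the last column.
\begin{center}\small
\begin{tabular}{c|c|l|l}
$N\bmod25$&$t_0$&prime powers&remaining $N$\\\hline
1&2&2, 23, 27, 73, 127, 173&26, 76, 126, 176, 276\\
21&3&3, 47, 53, 97, 103, 197&$21+75j$ $(0\le j\le9)$, 846\\
4&4&4, 29, 71, 79, 179, 229&4, 54, 104, 154, 204, 254, 754\\
9&6&19, 31, 81, 131, 181, 269&9, 34, 59, 84, 109, 209, 3534\\
6&7&7, 32, 43, 107, 157, 193&6, 56, 231, 406, 1806\\
16&8&8, 17, 67, 83, 167, 233&16, 66, 816\\
14&9&9, 16, 41, 59, 109, 191&14, 39, 114, 264, 414\\
24&11&11, 61, 89, 139, 211&24, 99, 374, 649, 924, 1199\\
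11&12&13, 37, 113, 137, 163&11, 36, 286, 2886
\end{tabular}
\end{center}
In the last row, for instance, $N\le56$ gives $11$ and $36$. If $56<N\le456$, then $13\mid N$ and $N=286$. If $456<N\le4256$, then $13\cdot37\mid N$ and $N=2886$. A larger $N$ is divisible by $13\cdot37\cdot113$, hence by all five primes, which is impossible.

Finally, \eqref{gcd} fails with $t=22$ for $171$, $321$, $471$, $621$; with $t=21$ for $254$, $754$; with $t=6$ for $59$, $109$, $209$; and with $t=14$ for $99$, $649$, $1199$.
\end{proof}

\begin{lemma}\label{four}
None of $176$, $396$, $696$, $846$ is a leading level.
\end{lemma}
\begin{proof}
For $N=396$ take $t=3$. Then $D=-63$, the prime $3$ is inert in $\Q(\sqrt{-7})$, and $S(396,3)$ is empty. This contradicts Lemma \ref{key}. For $N=846$ the elements $3,22,28,47,53$ of $T(N)$ have $-D=135,116,104,47,23$. So Lemma \ref{key} applies to $t=53$, and again $S(N,t)$ is empty.

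For $N=176$ and $N=696$ take $\Delta=-7$ and $\Delta=-23$, respectively. The pairs $(N/4^i,t')$ belonging to $\Delta$ are
\[
(176,23),\ (176,2),\ (44,1),\qquad\text{and}\qquad(696,47),\ (696,22),\ (174,11).
\]
Let $t$ be $23$ or $47$, and let $n=v_2(N)$. Fix $(r,s)$ of level $N$ and apply the tests at odd primes as in the proof of Lemma \ref{key}. Only terms belonging to the listed pairs survive.

As $t$ is odd, $J_2(r,s,t)=\xi+2^n\Z_2$ for a root $\xi$ of $P$. No other surviving term with this $t$ has a ball containing $\xi$, since $S(N,t)$ is empty. The balls with $t'$ even contain no root of $P$. A ball of level $N/4$ containing $\xi$ equals $\xi+2^{n-2}\Z_2$. Taking $x_2$ near $\xi$ with $v_2(P(x_2))=\ell$, we obtain
\[
\mon N\lambda(r,s)\bigl(1-z_2^{\ell-n+1}\bigr)+\beta\bigl(1-z_2^{\ell-n+3}\bigr)=0
\]
for all large $\ell$, with $\beta\in\mathbb F$ independent of $\ell$. Thus $\mon N\lambda(r,s)$ equals both $-\beta$ and $-z_2^2\beta$, and so it is zero. Hence $\lambda$ vanishes on level $N$, a contradiction.
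\end{proof}

\begin{lemma}\label{top}
Let $\lambda$ be a relation whose leading level $N$ is in Table \ref{tab}. On level $N$, $\lambda$ is odd at every $p\in O(N)$. For $N=76$, $104$ and $84$, respectively, it satisfies
\begin{gather*}
\lambda(1,76)=\lambda(4,19),\qquad\lambda(1,104)=\lambda(8,13),\\
\lambda(1,84)+\lambda(3,28)=\lambda(4,21)+\lambda(7,12).
\end{gather*}
\end{lemma}
\begin{proof}
Let $p\in O(N)$, with $(N,p)\ne(204,2),(264,2)$. In each case Table \ref{tab} contains a $t$ with $S(N,t)=\{p\}$, and the least such $t$ satisfies $t^2<3N$ and condition (1) of Lemma \ref{key}. Condition (2) is vacuous for it unless $(N,t)=(414,9)$, where it holds because $D=-63$. So $\lambda$ is odd at $p$.

For the remaining assertions take
\[
(N,t,\Delta)=(76,2,-3),\ (84,6,-3),\ (104,4,-4),\ (204,4,-8),\ (264,16,-8).
\]
In each case the only pairs $(N/4^i,t')$ belonging to $\Delta$ are $(N,t)$ and $(N/4,t/2)$. Fix $(r,s)$ of level $N$ with $s$ even, and apply the tests at odd primes. With $J=J_2(r,s,t)$, and with $J^+$ as in the proof of Lemma \ref{cancel}, we obtain
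\[
\alpha\phi_J+\alpha'\phi_{\bar J}+\beta\phi_{J^+}=0
\]
for some $\beta\in\mathbb F$. Here $\alpha$ is the sum of $\lambda$ over the pairs obtained from $(r,s)$ by moving odd primes of $S(N,t)$, and $\alpha'$ is the same sum after moving $2$. The only such odd prime is $3$, for $N=84$.

In the first three cases $J$ and $\bar J$ are disjoint and $\phi_{J^+}=\phi_J+\phi_{\bar J}$, so $\alpha=\alpha'$. In the last two cases $J=\bar J$ is a proper subset of $J^+$. Then $\beta=0$ and $\alpha=-\alpha'$, so $\lambda$ is odd at $2$.
\end{proof}

\subsection*{Proof of Theorem \ref{main}}
Theorem \ref{list} shows that (c) implies (a), and (a) clearly implies (b). It remains to prove that the forty-seven relations of Theorem \ref{list} are a basis of the $\Lambda$-module of relations.

Let $\lambda\ne0$ be a relation with leading level $N$. By Lemmas \ref{sieve} and \ref{four}, $N$ is in \eqref{eight} or in Table \ref{tab}. We claim that, on level $N$, $\lambda$ agrees with a unique $\Lambda$-linear combination of the listed relations of level $N$.
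\begin{itemize}
\item If $N$ is in \eqref{eight}, every admissible pair of level $N$ has its own identity in \eqref{L1}.
\item If $N$ is $76$, $84$ or $104$, the level $N$ parts of the listed relations are a basis for the solutions of the equation in Lemma \ref{top}.
\item Otherwise, divide the unordered pairs of level $N$ into orbits under moving the primes of $O(N)$. There are two orbits for $N=66,126,546,924$ and one in every other case. By Lemma \ref{top}, $\lambda$ is determined on an orbit by a single value. Each orbit supports exactly one listed relation, with exponents $\pm1$ that are odd at the primes of $O(N)$.
\end{itemize}
This proves the claim. Subtracting the combination affects only the levels $N$ and $N/4$, and leaves either zero or a relation with an earlier leading level. Since the levels are well ordered, the listed relations generate the module. In a nontrivial combination of them, the last level used does not cancel, by the uniqueness in the claim. So they are independent.\qed

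\section{Applications}\label{appl}

We begin with the two shapes of identity that Ramanujan considered.

\begin{theorem}\label{two}
The function $u(r,s)$, $r<s$, is an eta-quotient only for the twelve pairs in \eqref{L1}. Let $u_k(r,s)$ and $u_l(r',s')$ be different symbols, with $r<s$ and $r'<s'$, neither of which is an eta-quotient. If $u_k(r,s)^au_l(r',s')^b$ is an eta-quotient and $(a,b)\ne(0,0)$, then $k=l$, $a=-b$, and the two pairs are those of a quotient in \eqref{L2}.
\end{theorem}
\begin{proof}
Expand a relation supported on at most two unordered pairs in the basis of Theorem \ref{main}. If an identity from \eqref{L4}--\eqref{L8} occurs, the largest level among these identities contributes at least four pairs, which is impossible.

Suppose that the identity of level $84$ in \eqref{L3} occurs. Then the three sums $\lambda(1,84)+\lambda(3,28)$, $\lambda(4,21)+\lambda(7,12)$ and $\lambda(1,21)+\lambda(3,7)$ are all nonzero, which is also impossible. The levels $76$ and $104$ are excluded in the same way. Only \eqref{L1} and \eqref{L2} remain, and these identities involve disjoint sets of pairs.
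\end{proof}

Next let $(a,b,c)$ denote the theta series $\sum_{m,n\in\Z}q^{am^2+bmn+cn^2}$, and let $T_5$ be the Hecke operator sending $\sum a(n)q^n$ to $\sum(a(5n)+a(n/5))q^n$. For an admissible pair put
\[
\theta(r,s)=(r,0,s)\pm\tfrac12T_5(r,0,s),
\]
with the plus sign if $r\equiv-s$ and the minus sign if $r\equiv s\pmod5$. The series $\frac12T_5(r,0,s)$ is again the theta series of a form of discriminant $-4rs$. That form is obtained by restricting $rx^2+sy^2$ to a sublattice of index $5$ on which it vanishes modulo $5$, and dividing by $5$. In our notation, Berkovich and Yesilyurt \cite[Theorems 1.2 and 1.3]{by} proved that
\begin{equation}\label{BY}
\theta(r,s)=2\eta_{2r}\eta_{2s}\,u(r,s)\,u_4(r,s).
\end{equation}
They used this to express quotients of these theta combinations as eta-quotients for a number of discriminants. We can now say for which discriminants this happens.

\begin{theorem}
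A finite product $\prod\theta(r,s)(k\tau)^{m_k(r,s)}$ is a constant multiple of an eta-quotient if and only if the exponents satisfy condition \textup{(c)} of Theorem \ref{main}. In particular, for two different pairs with $r<s$, $r'<s'$ and levels not in \eqref{eight}, the quotient $\theta(r,s)/\theta(r',s')$ is an eta-quotient exactly when the two pairs are those of a quotient in \eqref{L2}. The discriminants that occur are
\[
-84,\ -104,\ -136,\ -156,\ -216,\ -224,\ -264,\ -336,\ -384,\ -504.
\]
\end{theorem}
\begin{proof}
By \eqref{BY} and Theorem \ref{main}, the product is a constant multiple of an eta-quotient exactly when $(1+z_2^2)\lambda$ is a relation. By \eqref{rel}, this holds exactly when $\lambda$ is a relation. The statement about quotients follows from Theorem \ref{two}.
\end{proof}

Each new identity in Theorem \ref{list} thus gives an identity for binary quadratic forms. For example, level $231$ gives, for discriminant $-924$,
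\[
\frac{\bigl((1,0,231)-(5,4,47)\bigr)\bigl((11,0,21)-(13,8,19)\bigr)}{\bigl((3,0,77)+(15,6,16)\bigr)\bigl((7,0,33)+(8,2,29)\bigr)}
=\frac{\eta_2\eta_{22}\eta_{42}\eta_{462}}{\eta_6\eta_{14}\eta_{66}\eta_{154}}.
\]

\section{Conclusion}

Theorem \ref{main} shows that Ramanujan found every identity with one factor, and every basic multiplicative identity of level at most $66$ except the one of level $56$.

Some entries in his list lie outside our theorem. These include the identities that equate $U(r,s,q)$ with a sum of eta-quotients, which the zeros alone do not detect, and those that involve $G(-q^r)$ and $H(-q^r)$. Admitting the sign change should affect only the analysis at the prime $2$, and we expect the method of Section \ref{compl} to extend to it. We have not carried this out.

\end{document}
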